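# On the indices of log Calabi–Yau surfaces in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a semi-log canonical surface pair with standard coefficients and $K_X+\Delta\equiv0$ in characteristic $p$, and let $I$ be its index. For $p>42$, Bernasconi, Witaszek and Xu proved that $p\nmid I$, and that $I\le66$ if the pair is klt. We determine the possible indices for every $p\ge5$: they are exactly the integers $I\ne60$ with $\varphi(I)\le20$. The largest index of a log Enriques surface is $19$. The proof combines a vanishing theorem for inseparable canonical covers with the Stickelberger ideal of $\mathbf Q(\zeta_I)$.

## Introduction

We work over an algebraically closed field $k$ of characteristic $p\ge5$. A *Calabi–Yau pair* is a connected projective semi-log canonical surface pair $(X,\Delta)$ with $K_X+\Delta\equiv0$ whose coefficients are *standard*, that is, of the form $1-1/n$ or $1$. Its *index* $I$ is the least positive integer with $I(K_X+\Delta)\sim0$. It exists by [Ta2]. A log Enriques surface is the case where $X$ is rational and klt and $\Delta=0$. With $\varphi$ the Euler function, set

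$$\Sigma=\{I\mid\varphi(I)\le20,\ I\ne60\}.$$

Explicitly, $\Sigma$ consists of $1,\dots,22$, $24,\dots,28$, $30,32,33,34,36,38,40,42,44,48,50,54$ and $66$. The corresponding problem over $\mathbf C$ has the following answer.

**Theorem 1.** (1) ([MO], [Ms]) *The indices of complex klt Calabi–Yau pairs form the set $\Sigma$.*

(2) ([ETW, Proposition 6.1], after [Z1], [Bl]) *The largest index with $\Delta=0$ is $19$.*

The proofs study an automorphism of order $I$ of the canonical cover, which is birational to a K3 or an abelian surface. By the same route Oguiso and Zhang [OZ] classified the maximal log Enriques surfaces of index $13$, $17$ and $19$.

When $p\mid I$, the canonical cover is inseparable and need not be normal. The results of Keum [Ke] on automorphisms of K3 surfaces and of Matsumoto [Mt] on $\mu_n$-actions on them then no longer suffice. For klt surfaces with $\Delta=0$, Kawakami [Ka] gave an ineffective bound, and the bound $21$ is known in the globally $F$-split case [BBKW].

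The strongest result so far is due to Bernasconi, Witaszek and Xu [BWX1], who needed it for abundance on threefolds [BWX2]. For $p>42$ they show that $p\nmid I$, and that $I\le66$ in the klt case. They ask whether the index is bounded at all in the semi-log canonical case, and for an explicit bound in the klt case when $p<42$.

We answer both questions in optimal form for $p\ge5$.

**Theorem 2.** (1) *The index of every Calabi–Yau pair over $k$ belongs to $\Sigma$. In particular it is at most $66$, and it is prime to $p$ if $p>19$. If the pair is not klt, its index divides $24$.*

(2) *Every element of $\Sigma$ is the index of a klt Calabi–Yau pair over $k$.*

**Theorem 3.** *A klt projective surface over $k$ with $K_X\equiv0$ has index at most $19$, and $19$ is attained.*

**Corollary 4.** *If $p>19$, every klt Calabi–Yau pair has a log resolution which lifts to $W(k)$ together with its exceptional curves and the components of $\Delta$.*

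For $\Delta=0$, Corollary 4 was known for $p$ larger than an unspecified constant, and this constant cannot be smaller than $19$ [Ka].

Theorem 2(2) comes from the following pairs. Their weights belong to Reid's weighted K3 hypersurfaces; compare the construction in [ETW].

**Example.** Take four general lines $\ell_i\subset\mathbf P^2$ and the boundary $\sum(1-w_i/I)\ell_i$. For each $w_i\nmid I$, the table gives an expression $I=n_iw_i+w_j$.

| $I$ | $(w_i)$ | $n_iw_i+w_j$ |
|---|---|---|
| 26 | 1, 5, 7, 13 | 5·5+1, 3·7+5 |
| 28 | 1, 4, 9, 14 | 3·9+1 |
| 30 | 1, 4, 10, 15 | 5·4+10 |
| 32 | 2, 5, 9, 16 | 6·5+2, 3·9+5 |
| 34 | 3, 4, 10, 17 | 10·3+4, 6·4+10, 3·10+4 |
| 36 | 1, 5, 12, 18 | 7·5+1 |
| 38 | 3, 5, 11, 19 | 11·3+5, 7·5+3, 3·11+5 |
| 40 | 5, 7, 8, 20 | 5·7+5 |
| 42 | 1, 6, 14, 21 | |
| 44 | 4, 5, 13, 22 | 8·5+4, 3·13+5 |
| 48 | 3, 5, 16, 24 | 9·5+3 |
| 50 | 7, 8, 10, 25 | 6·7+8, 5·8+10 |
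| 54 | 4, 5, 18, 27 | 9·4+18, 10·5+4 |
| 66 | 5, 6, 22, 33 | 12·5+6 |

Our bound does not use the second Betti number of a K3 surface. In §2 we prove that the canonical cover, however singular, has $H^1(\mathcal O)=0$ when $I\ge16$. In §3, Riemann–Roch then shows that $\mathbf Q(\zeta_I)$ has relative class number one and at most two ramified primes. The last condition excludes $60$. The few remaining values are removed in §4.

Several ingredients have precedents. The use of the factor $p-1$ in the canonical class of an inseparable cover goes back to [RS] and [Ek]. Formulas like (3.2) occur in [Fr]. Ewing [Ew] related fixed point formulas to the relative class number, and Zhang [Z2] excluded $60$ over $\mathbf C$ by the holomorphic Lefschetz formula. The argument of §2 needs $p\ge5$, and we prove nothing for $p=2,3$.

## §1. Cyclic covers and differents

In this section $X$ is normal. Choose a rational $2$-form $\omega_0$ and put
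$$N=\operatorname{div}\omega_0+\Delta,\qquad IN=\operatorname{div}f,\qquad \mathbf K=k(X),\qquad \mathbf L=\mathbf K(z),\quad z^I=f.$$
By the minimality of $I$ we have $[\mathbf L:\mathbf K]=I$. For $d\mid I$ prime to $p$, the *cover of degree $d$* is the normalization $X'$ of $X$ in $\mathbf K(z^{I/d})$, with the crepant boundary $\Delta'$.

**Lemma (1.1).** *$(X',\Delta')$ is a Calabi–Yau pair of index $I/d$. It is klt if and only if $(X,\Delta)$ is, and $\Delta'=0$ if $\Delta=0$.*

*Proof.* The cover is tame and Galois, with algebra $\bigoplus_{j<d}\mathcal O(\lfloor j(I/d)N\rfloor)$. Log discrepancies are therefore multiplied by ramification indices. The ramification index over a curve of coefficient $1-1/n$ divides $n$, so $\Delta'$ is standard. The divisor $(I/d)N$ becomes principal on $X'$, and taking norms shows that no smaller multiple does. Q.E.D.

Assume now that $(X,\Delta)$ is klt. Let $v$ be a divisorial valuation with log discrepancy $A>0$. Since $X$ has rational singularities, there is a model $W\to X$ extracting only $v$; we take $W=X$ if $v$ is a curve on $X$. Let $E\subset W$ be the corresponding curve, and $\Delta_W$ the strict transform of $\Delta$ with $E$ removed. Write $\operatorname{Diff}$ for the different of $\Delta_W$ on the normalization $E^\nu$.

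**Lemma (1.2).** (1) $A\,E^2=\deg(K_{E^\nu}+\operatorname{Diff})$.

(2) *Let $y\in\mathbf Kz^j$ satisfy $v(y^I)=0$. If the coefficient of $\frac1I\operatorname{div}(y^I|_{E^\nu})$ at a point has denominator $s$, then $\operatorname{Diff}\ge1-1/s$ at that point.*

*Proof.* Statement (1) is adjunction applied to $K_W+\Delta_W+(1-A)E\equiv0$.

For (2) we may assume $\operatorname{Diff}<1$ at the point. Then $(W,E)$ is plt there, and $\operatorname{Diff}=1-1/(\rho n)$ [Kl, 3.35–3.45]. Here $\rho$ kills the local class group, and $n\Delta_W$ is integral near the point. Hence $\frac{\rho n}I\operatorname{div}y^I$ is Cartier there, and $s\mid\rho n$. Q.E.D.

Put $\chi_j=\chi(X,\lfloor jN\rfloor)$ and $h_j=h^1(X,\lfloor jN\rfloor)$. Because the coefficients are standard, $K_X-\lfloor jN\rfloor=\lfloor(1-j)N\rfloor$. Moreover $\lfloor jN\rfloor$ has a nonzero section exactly when $I\mid j$. Write $[\,\cdot\,]$ for the indicator of a condition. Serre duality gives
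$$h_j=h_{1-j},\qquad \chi_j=\chi_{1-j}=[j\equiv0]+[j\equiv1]-h_j,\tag{1.3}$$
where the congruences are modulo $I$.

## §2. A vanishing theorem for canonical covers

Throughout this section $(X,\Delta)$ is klt. We prove:

**Proposition (2.1).** *If $h_j\ne0$ for some $j$, then $I\le12$ or $I=15$.*

Suppose first that $p\nmid I$. The cover of degree $I$ has canonical singularities, trivial canonical class and $H^1(\mathcal O)\ne0$. It is thus an abelian surface [BM]. The linear part of a generator of the Galois group has order $I$. It acts faithfully on a Tate module of rank $4$ with integral characteristic polynomial, so $I\le12$.

From now on $I=qm$ with $q=p^a>1$ and $p\nmid m$. Let $X'$ be the cover of degree $m$. Let $S$ be the normalization of $X$ in $\mathbf L$, and $\pi:\tilde S\to S$ its minimal resolution. Set
$$z_i=z^{q/p^i},\qquad \mathbf K_i=\mathbf K(z_i),\qquad k(X')=\mathbf K_0\subset\dots\subset\mathbf K_a=\mathbf L.$$
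Let $\delta_i$ be the derivation of $\mathbf K_i/\mathbf K_{i-1}$ with $\delta_iz_i=z_i$. For a fixed integer $j$ and $y\in z^j\mathbf K_1$, put $\delta y=z^j\delta_1(y/z^j)$.

Define nonzero $2$-forms $\omega_i$ of $\mathbf K_i$ as follows. If $\omega_{i-1}=d\log z_{i-1}\wedge\alpha$, then $\omega_i=d\log z_i\wedge\alpha$. This does not depend on $\alpha$, since $dz_{i-1}$ vanishes over $\mathbf K_i$. Put
$$\omega=\omega_a/z,\qquad P=-\tfrac1{p-1}\operatorname{div}_S\omega.$$

Let $w$ be a divisorial valuation of $\mathbf L$ with value group $\mathbf Z$. Denote by $e$ its ramification index over $\mathbf K_0$, and by $A>0$ the log discrepancy of its restriction for $(X',\Delta')$. Set
$$o_i=\max\{-w(\delta_iy/y)\mid y\in\mathbf K_i^*\}\ge0.$$

**Lemma (2.2).** (1) $\operatorname{ord}_w\omega+1=eA-(p-1)\sum o_i$, *and* $p\,o_{i+1}\le o_i$.

(2) *$P$ is effective. Let $w$ be a curve on $S$, with coefficient $P_w$ in $P$, and let $0\ne y\in z^j\mathbf K_1$. If $w(y)\ge0$, then $w(\delta y)\ge-P_w$. If $w(y)\ne0$, then $o_1\le P_w+|w(y)|$.*

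*Proof.* (1) The valuation ring of $\mathbf K_i$ is generated over that of $\mathbf K_{i-1}$ by one element $u$. We take a uniformizer if the $i$-th step is ramified (has ramification index $p$). Otherwise we take a unit generating the residue extension. In both cases
$$w\Big(\sum_{l<p}y_lu^l\Big)=\min_l w(y_lu^l)\qquad(y_l\in\mathbf K_{i-1}).\tag{2.2.1}$$
Let $t\in\mathbf K_{i-1}$ be a unit with separating residue in the first case, and a uniformizer in the second. Then $(d\log u,d\log t)$ and $(d\log u^p,d\log t)$ are bases of the logarithmic $1$-forms of the two rings.

Write $d\log z_i=\lambda\,d\log u+\mu\,d\log t$. Contracting with $\delta_i$ gives $\delta_iu/u=1/\lambda$, so $o_i=w(\lambda)$. Applying the Frobenius map $\mathbf K_i\to\mathbf K_{i-1}$ gives
$$d\log z_{i-1}=\lambda^p\,d\log u^p.$$
Thus the logarithmic order, measured by $w$, drops by $(p-1)o_i$ from $\omega_{i-1}$ to $\omega_i$. That of $\omega_0/z$ is $eA$, which proves the formula. For $i\ge2$, contracting the last identity with $\delta_{i-1}$ gives $p\,o_i\le o_{i-1}$.

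(2) Here $A=1/n$, and $w(z)/e$ has denominator $n$, so $n\mid e$. By (1),
$$(p-1)P_w=1-e/n+(p-1)\sum o_i.$$
All assertions hold when $P_w\ge o_1$, and in particular when $e=n$.

Assume $e>n$. Then every ramified step has $o_i>0$. Otherwise $\lambda$ is a unit, so the order of $z_i$ in $\mathbf K_i$ is prime to $p$. The same then holds for $z_{i+1},\dots,z_a$ in their fields, which forces $e=n$.

The value groups of the fields $\mathbf K_i$ at the ramified steps are $\frac ep\mathbf Z,\dots,p\mathbf Z,\mathbf Z$. Hence $(p-1)\sum o_i\ge e-1$, and $P_w\ge0$. Likewise $(p-1)\sum_{i\ge2}o_i$ is at least $e-1$ if the first step is not ramified, and at least $e/p-1$ if it is.

So $P_w\ge o_1$, unless the first step is ramified and $n=1$. In that case $P_w\ge o_1-e/p$ and $w(z)\in e\mathbf Z$. Then $w(y)\in\frac ep\mathbf Z$, which gives the last assertion. Finally write $y=\sum y_lu^l$ with $y_l\in z^j\mathbf K_0$, so that
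$$\delta y=(\delta u/u)\sum l\,y_lu^l.\tag{2.2.2}$$
If $w(y)\ge0$, the terms with $l\ne0$ have value at least $e/p$. Hence $w(\delta y)\ge e/p-o_1\ge-P_w$. Q.E.D.

**Lemma (2.3).** *Neither $X'$ nor $S$ has a fibration over a curve with rational general fiber. Moreover $H^1(\mathcal O_{X'})=H^1(\mathcal O_S)=0$.*

*Proof.* As $S\to X'$ is purely inseparable, such a fibration on $S$ gives one on $X'$. Its general fiber $G$ satisfies $2p_a(G)-2+\Delta'\cdot G=0$. There are no quasi-elliptic fibrations for $p\ge5$, so $\Delta'\cdot G=2$. But $X'$ has index $q$, so the nonzero coefficients of $\Delta'$ lie in $[4/5,1)$. No sum of such numbers equals $2$.

On the minimal resolution $V$ of $X'$ the crepant boundary is effective. It is nonzero, since otherwise $q\mid12$ by [BM]. So $V$ is ruled. If it were irrational, its Albanese fibration would descend to $X'$. Hence $V$ is rational, and $H^1(\mathcal O_{X'})=0$.

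It follows that $\tilde S$ is unirational. By the minimality of $\pi$,
$$C:=-\operatorname{div}_{\tilde S}\omega\ge(p-1)\pi^*P\ge0.$$
So $\tilde S$ is rational if $C\ne0$, and is a K3 surface if $C=0$. In both cases $H^1(\mathcal O_S)\subset H^1(\mathcal O_{\tilde S})=0$. Q.E.D.

Put $r=I/p$ and $\mathbf M=\mathbf K(z^r)\subset\mathbf K_1$. Comparing coefficients of the powers of $z$ shows that $\mathbf M=\{y\in\mathbf L\mid y^p\in\mathbf K\}$.

The $p$-th power map sends $H^1(\lfloor jN\rfloor)$ to $H^1(\lfloor pjN\rfloor)$. The group $H^1(\lfloor qjN\rfloor)$ is a summand of $H^1(\mathcal O_{X'})=0$. Under the hypothesis of (2.1) we may therefore fix $j$ and a nonzero class in $H^1(\lfloor jN\rfloor)$ killed by the $p$-th power map.

**Lemma (2.4).** *There is a nonconstant $x\in z^j\mathbf M$ whose polar divisor on $S$ is at most $P$.*

*Proof.* Represent the class on an affine cover of $X$ by sections $c_{\alpha\beta}$ of $\mathcal O(\lfloor jN\rfloor)z^j\subset\mathcal O_S$. We have $c_{\alpha\beta}=\xi_\alpha-\xi_\beta$ with $\xi_\alpha\in\mathcal O_S$, and $c_{\alpha\beta}^p=G_\alpha-G_\beta$ with $G_\alpha\in\mathcal O(\lfloor pjN\rfloor)z^{pj}$.

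The functions $\xi_\alpha^p-G_\alpha$ glue to a constant, which we may take to be $0$. Then $\xi_\alpha\in z^j\mathbf M$. The function $x=\delta\xi_\alpha$ is independent of $\alpha$, and (2.2)(2) bounds its poles.

On $z^j\mathbf M$ the operator $\delta$ is diagonal in the powers of $z$, with kernel $z^j\mathbf K$. If $x$ were constant, we could subtract one constant from all the $\xi_\alpha$ to place them in $z^j\mathbf K$. The class would then vanish. Q.E.D.

*Proof of Proposition* (2.1). On any model, let $F_0$ and $F_\infty$ be the zero and polar divisors of $x$. On $\tilde S$ the divisor $F_\infty$ is nef and nonzero, and $C\ge(p-1)F_\infty$. As $p-1\ge4$, the surface $\tilde S$ is rational and is not $\mathbf P^2$.

Take a ruling $\tilde S\to T=\mathbf P^1$ with general fiber $R$. From $C\cdot R=2$ we get $F_\infty\cdot R=0$. So $x$ is a function on $T$, say of degree $d$.

By (2.3), some $\pi$-exceptional curve $H$ is horizontal. If $c\in\mathbf Z$ is its coefficient in $C$, then
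$$-2\le(K_{\tilde S}+H)\cdot H\le(1-c)H^2-(p-1).$$
Hence $c\ge2$. Thus $c=2$, the curve $H$ is a section, and every other exceptional curve or component of $C$ is vertical.

Let $w=\operatorname{ord}_H$. Extract its restriction to $\mathbf K_0$ as a curve $E\subset W\to X'$, and let $S^+$ be the normalization of $W$ in $\mathbf L$. Then $S^+$ is obtained from $\tilde S$ by contracting the exceptional curves other than $H$, and it maps to $T$. We now work on $S^+$ with Mumford's intersection numbers.

Write $P$ also for its strict transform, which is vertical, and put $\nu=-H^2$. Since $K_{S^+}=-2H-(p-1)P$ and $P\ge F_\infty$, adjunction gives
$$\nu\ge(p-1)P\cdot H-2\ge(p-1)d-2.\tag{2.4.1}$$
By (2.2)(1) we have $eA=(p-1)\sum o_i-1$. Therefore $o_1\ge1$ and $eA\ge p-2$.

**Claim (2.5).** *Let $y\in z^l\mathbf K_0$ restrict to a nonconstant function on $H$ of inseparable degree $\iota$. Then $\nu\cdot eA\le2\iota$.*

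*Proof.* The map $H\to E^\nu$ is purely inseparable of degree $\varrho=q/e$, and $e^2H^2=qE^2$. By (1.2)(1),
$$\nu\cdot eA=\varrho\,(2-\deg\operatorname{Diff}).$$
This suffices if $\iota\ge\varrho$. Otherwise write $y|_H=y_0^\iota$. As $y_0$ is not a $p$-th power on $H\simeq\mathbf P^1$, its order is prime to $p$ at two points at least. At their images (1.2)(2) gives $\operatorname{Diff}\ge1-\iota/\varrho$. This proves Claim (2.5).

Applying the claim to $y=x^p$ gives $((p-1)d-2)\,eA\le2pd$. This is impossible for $p\ge7$.

So $p=5$, $eA=3$, $o_1=1$ and $d\le3$. Then $x$ is separable on $T$, and we may take $\iota=5$. We obtain $3(4d-2)\le10$, that is, $d=1$. Put $\eta=\delta x/x\in\mathbf M$.

**Claim (2.6).** *We have $\mathbf L=k(x,\eta)$ and $(j,r)=1$. Moreover $\delta\eta=\gamma_2\eta^2+\gamma_1\eta+\gamma_0$ with $\gamma_i\in k(x^r)$.*

*Proof.* Write $x=\sum x_lu^l$ at $w$, with $x_l\in z^j\mathbf K_0$. Suppose that $\eta$ is regular along $H$. By (2.2.1) and (2.2.2), the terms with $l\ne0$ then vanish on $H$. Claim (2.5) for $x_0$ gives $\nu\le2/3$, contrary to (2.4.1). Since $o_1=1$, the function $\eta$ has a simple pole along $H$, and $\delta\eta$ has at most a double pole there.

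Put $D=P+F_0+F_\infty$. Let $D'$ equal $2D$ over $0$ and $\infty$, and $3P$ over the other points of $T$. By (2.2)(2), the poles of $\eta$ and $\delta\eta$ off $H$ are bounded by $D$ and $D'$ respectively. In particular they are vertical.

So $\eta$ is a coordinate on the generic fiber, and $\delta\eta$ is a polynomial of degree at most $2$ in $\eta$. From $\mathbf L=\mathbf M(x)$ and $x\in z^j\mathbf M$ we get $(j,r)=1$ and $\mathbf M=k(x^r,\eta)$. As $\delta\eta\in\mathbf M$, Claim (2.6) follows.

**Claim (2.7).** $r\le4$.

*Proof.* Assume $r\ge5$. For $\tau\in T$, a subscript $\tau$ denotes the local intersection number with $H$ over $\tau$. Put $\varepsilon_\tau=(\operatorname{div}\eta+H+D)_\tau\ge0$. Then $\sum\varepsilon_\tau=P\cdot H+2-\nu$, so (2.4.1) gives
$$\sum_\tau(\varepsilon_\tau+3P_\tau)\le4,\qquad P_\infty\ge1.$$

Let $y\in k(x^r)[\eta]$ have leading term $\gamma\eta^i$ with $i\le2$, and vertical poles bounded by $D'$. Restricting $y/\eta^i$ to $H$ yields
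$$\operatorname{ord}_\tau\gamma\ge-D'_\tau+iD_\tau-i\varepsilon_\tau.$$
At $0$ and at $\infty$ the right side is at least $-14/3$, because $D_\tau\le7/3$ and $\varepsilon_\tau\le1$. The other poles of $\gamma$ have total order at most $2$. But the two pole orders and this total are multiples of $r$. Hence $\gamma$ is constant.

We apply this in turn to $\delta\eta$, to $\delta\eta-\gamma_2\eta^2$ and to $\gamma_0$. It shows that $\delta\eta\in k[\eta]$.

Now consider the valuation $w_\infty$ of $\mathbf L=k(\eta)(x)$ given by the order in $1/x$. We have $\mathbf K_1=k(x^{q/p},\eta)$ and $\delta_1(x^{q/p})/x^{q/p}=j+(q/p)\eta$. So $o_1=0$ for $w_\infty$, and (2.2)(1) gives $\operatorname{ord}_{w_\infty}\omega+1>0$. The divisor of $\omega$ on the generic fiber is $-2H$, so $\omega=g(x)\,d\log x\wedge d\eta$. We conclude that $g(\infty)=0$.

On the other hand $\operatorname{div}(\omega/\eta)=-H-\Theta$, where
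$$\Theta=4P+\operatorname{div}\eta+H\ge4P-D\ge2F_\infty-F_0.$$
By adjunction, the residue $\pm g\,d\log x$ of $\omega/\eta$ along $H$ has a pole of order at least $2$ at $\infty$. So $g$ has a pole there. This contradiction proves Claim (2.7).

Thus $q=5$, and every class is killed by the $p$-th power map. By (2.6), every $j$ with $h_j\ne0$ is prime to $r$. Since $h_j=h_{1-j}$, the integer $r$ is odd. Hence $I=5$ or $15$. Q.E.D.

## §3. Riemann–Roch and the Stickelberger ideal

In this section and the next, $(X,\Delta)$ is klt and $I\ge16$. Put $\Phi(j)=\chi_{-j}-\chi_j$. By (1.3) and (2.1),
$$\Phi(j)=[j\equiv-1]-[j\equiv1].\tag{3.0.1}$$

**Proposition (3.1).** *If $I\not\equiv2\pmod4$, then $I\in\Sigma\cup\{35,45\}$.*

Take a log resolution $Y\to X$. Write the pullback of $N$ as $N_Y=K_Y+\sum b_iD_i$, where the $D_i$ are the exceptional curves and the strict transforms of the components of $\Delta$. We have $b_i<1$ and $Ib_i\in\mathbf Z$. Put $((b))=\{b\}-\frac12$ for $b\notin\mathbf Z$, and $((b))=0$ for $b\in\mathbf Z$.

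**Lemma (3.2).** *Let $D(j)$ be the sum of the $D_i$ with $jb_i\notin\mathbf Z$. Then*
$$\Phi(j)=-\sum_i((jb_i))\,(K_Y+D(j))\cdot D_i.$$

*Proof.* We have $K_Y+\lceil-jN_Y\rceil\ge\lfloor(1-j)N_Y\rfloor$, with equality along the nonexceptional curves. So the direct image of the left side is $\mathcal O(\lfloor(1-j)N\rfloor)$. Its first higher direct image vanishes by [Kl, 10.4], which holds in every characteristic. By duality,
$$\chi_j=\chi_{1-j}=\chi(Y,\lfloor jN_Y\rfloor).$$
Put $G=\{jN_Y\}$. Then $\lfloor jN_Y\rfloor\equiv-G$ and $\lfloor-jN_Y\rfloor\equiv G-D(j)$. Riemann–Roch gives $\Phi(j)=(K_Y+D(j))\cdot(\frac12D(j)-G)$. Q.E.D.

We recall two theorems on cyclotomic fields, for $I\not\equiv2\pmod4$. Let $\mathcal R$ be the integral group ring of $\operatorname{Gal}(\mathbf Q(\zeta_I)/\mathbf Q)=\{\sigma_j\}$. For $b\in\frac1I\mathbf Z$ put
$$\theta(b)=\sum_{(j,I)=1}\{jb\}\sigma_j^{-1}.$$
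The Stickelberger ideal $\mathcal S$ is the intersection of $\mathcal R$ with the $\mathbf Z$-span of the $\theta(b)$. Put $\mathcal R^-=(1-\sigma_{-1})\mathcal R$. Let $h^-$ be the relative class number and $g$ the number of primes dividing $I$.

(a) (Sinnott [Si]) The index $[\mathcal R^-:\mathcal S\cap\mathcal R^-]$ equals $h^-$ if $g=1$, and $2^{2^{g-2}-1}h^-$ if $g\ge2$.

(b) (Masley–Montgomery [MM]; see [Wa, Chapter 11]) We have $h^-=1$ if and only if $\varphi(I)\le20$ or $I\in\{35,45,84\}$.

*Proof of Proposition* (3.1). For $j$ prime to $I$ we have $D(j)=D(1)$. For $D_i\subset D(1)$ put $m_i=-(K_Y+D(1))\cdot D_i$. The sum of the $m_i$ is even by adjunction. Now (3.0.1) and (3.2) give
$$\sigma_{-1}-1=\sum m_i\theta(b_i)-\tfrac12\Big(\sum m_i\Big)\big(\theta(1/I)+\theta(-1/I)\big).$$
Hence $\mathcal R^-\subset\mathcal S$. By (a), $h^-=1$ and $g\le2$. Since $60$ and $84$ have three prime factors, (b) finishes the proof. Q.E.D.

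## §4. Exclusion of the remaining indices

We keep the notation of §3 and now use (3.2) for all $j$.

**Proposition (4.1).** (1) $I\ne35,45$.

(2) *If $\Delta=0$, then $I\notin\{20,21,22,24,25,26,27,28,30,32,33,34,36,38\}$.*

Let $d_l$ be the denominator of $b_l$, and put $e_i=-(K_Y+\sum_lD_l)\cdot D_i$. Then (3.2) reads
$$\Phi(j)=\sum_ie_i((jb_i))+\sum_lT_l(j),\qquad T_l(j)=[d_l\mid j]\sum_{i\ne l}(D_i\cdot D_l)((jb_i)).\tag{4.1.1}$$
Call a point of $D_i\cap D_l$ a *twisted point of $D_l$ of order $s$* if $d_lb_i$ has denominator $s>1$. Call $D_l$ *essential* if it has at least three twisted points.

**Lemma (4.2).** *If $D_l$ is not essential, then $T_l=0$. An essential curve is a component of $\Delta$.*

*Proof.* Since $N_Y\cdot D_l=0$, the classes $d_lb_i$ of the twisted points add up to zero in $\mathbf Q/\mathbf Z$. As $((\cdot))$ is odd, the first assertion follows.

The orders $s$ of three or more nonzero classes with sum zero satisfy $\sum(1-1/s)\ge2$. Apply (1.2) to the valuation of $D_l$, with $y\in\mathbf Kz^{d_l}$. It gives $E^2\ge0$, so an essential curve is not exceptional. Q.E.D.

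**Lemma (4.3).** *Let $I=\ell s$ with $\ell$ prime and $\ell\nmid s$. Let $\psi$ be an odd primitive character modulo $s$, and put*
$$\beta=(\ell\psi(\ell)-1)B_{1,\psi},\qquad B_{1,\psi}=\frac1s\sum_{t=1}^st\psi(t).$$
*If $2/\beta$ is not an algebraic integer, then some essential curve with $d_l=\ell$ has a twisted point of order $s$.*

*Proof.* Multiply (4.1.1) by $\Psi(j)=\psi(j)(\ell[\ell\mid j]-1)$ and sum over $j$ modulo $I$. The left side gives $2$.

The function $\Psi$ is orthogonal to all functions whose period properly divides $I$. For $t$ prime to $I$ we have $\sum_j((jt/I))\Psi(j)=\bar\psi(t)\beta$. So the first sum in (4.1.1), and the $T_l$ with $d_l=1$, contribute algebraic integer multiples of $\beta$.

The $T_l$ with $(d_l,s)>1$ contribute zero. So do those with $d_l=\ell$, unless $D_l$ is as stated. Q.E.D.

The hypothesis of (4.3) holds in the following cases.

| $I$ | 35 | 35 | 45 | 21 | 22 | 26 | 28 | 33 | 38 |
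|---|---|---|---|---|---|---|---|---|---|
| $(\ell,s)$ | (5,7) | (7,5) | (5,9) | (3,7) | (2,11) | (2,13) | (7,4) | (11,3) | (2,19) |
| order of $\psi$ | 2 | 4 | 6 | 2 | 2 | 4 | 2 | 2 | 2 |
| $\beta\bar\beta$ | 36 | 20 | 28 | 16 | 9 | 10 | 16 | 16 | 9 |

It also holds for $I=34$, with $(\ell,s)=(2,17)$ and $\psi$ of order $16$. Indeed $2\psi(2)-1$ has norm $17^2$, and $B_{1,\psi}/2$ has norm $1/34$ by the class number formula. So $2/\beta$ has norm $2/17$.

*Proof of Proposition* (4.1). (1) Choose $(\ell,s)$ from the table with $p\nmid s$, and let $D_l$ be given by (4.3). As $s$ is a prime power, at least two twisted points of $D_l$ have order $s$.

Let $V$ be the minimal resolution of the cover of degree $s$. Its crepant boundary $B_V$ is effective and contains a curve $\Gamma$ over $D_l$ with coefficient $1-1/\ell$. The normalization of $\Gamma$ is a cyclic cover of $D_l$ of degree $s$, ramified at each twisted point with index equal to its order. By the Hurwitz formula, $g=p_a(\Gamma)$ is at least $3$ if $\ell=5$, and at least $2$ if $\ell=7$. From $(K_V+B_V)\cdot\Gamma=0$ we get
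$$\Gamma^2\ge\ell(2g-2).$$

The surface $V$ is ruled, and it is rational by (2.1). It is not $\mathbf P^2$, since $\Gamma$ would have degree at most $3$. A fiber $R$ of a ruling has $B_V\cdot R=2$, so $\Gamma\cdot R\le2$. Equality holds because $g>0$.

A bisection of a Hirzebruch surface satisfies $\Gamma^2=4p_a(\Gamma)+4$. Blowing up points of multiplicity at most $2$ does not increase $\Gamma^2-4p_a(\Gamma)$. Therefore $\ell(2g-2)\le4g+4$, a contradiction.

(2) By (4.2) there is no essential curve. So (4.3) excludes $21,22,26,28,33,34$ and $38$.

For the other values, multiply (4.1.1) by $\zeta_I^j$, where $\zeta_I=\exp(2\pi\sqrt{-1}/I)$, and sum over $j$. Put $c_t=\cot(\pi t/I)$. The sum $\sum_j((jb))\zeta_I^j$ vanishes unless $b$ has denominator $I$. In that case it equals $-\frac{\sqrt{-1}}2c_t$, where $t\cdot Ib\equiv1\pmod I$.

Thus $4\sin(2\pi/I)$ is an integral combination of the $c_t$ with $(t,I)=1$ and $0<t<I/2$. These numbers are linearly independent over $\mathbf Q$ [Ok]. This contradicts the following identities, which are checked by reduction modulo the cyclotomic polynomial.

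| $I$ | $4\sin(2\pi/I)$ |
|---|---|
| 20 | $(c_3+c_7)/2$ |
| 24 | $(c_5+c_7)/2$ |
| 25 | $(2c_1+c_2-c_3-2c_4-3c_6-4c_7-c_8-2c_9-3c_{11}+c_{12})/5$ |
| 27 | $(-c_2+2c_4+c_5+c_7+2c_{11}-c_{13})/3$ |
| 30 | $(c_1+7c_7+11c_{11}+13c_{13})/30$ |
| 32 | $(c_3-c_7-c_9+c_{13})/2$ |
| 36 | $(c_1-2c_5-c_7-c_{11}-2c_{13}+c_{17})/6$ |

Q.E.D.

## §5. Pairs which are not klt

Here $(X,\Delta)$ is not klt, and $X$ may be nonnormal. The first reduction below follows [BWX1, Proposition 4.1], and the gluing argument follows Fujino [Fu].

**Proposition (5.1).** *The index $I$ divides $24$.*

**Lemma (5.2).** *If $X$ is normal, then $p\nmid I$.*

*Proof.* By (1.1) we may assume that $I$ is a power of $p$. We may also pass to a dlt model.

On a component $E$ of $\lfloor\Delta\rfloor$ we have $\deg(K_E+\operatorname{Diff})=0$. The nonzero coefficients of $\operatorname{Diff}$ are $1$ or $1-1/p^i$. As $p\ge5$, the latter cannot occur. So $X$ is smooth along $\lfloor\Delta\rfloor$, and each connected component $E_0$ of $\lfloor\Delta\rfloor$ has arithmetic genus one.

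Let $(V,B)$ be the minimal resolution with its crepant boundary. If $V$ is rational, then $H^0(K_V+E_0)\ne0$. As $K_V+B\equiv0$ and $B\ge E_0$, we get $K_V+B\sim0$.

Otherwise $V$ is ruled over an irrational curve, and the exceptional curves are vertical. The same count of coefficients shows that the horizontal part of $B$ is reduced of degree $2$. Hence $K_V+B$ differs by a principal divisor from the pullback of a $\mathbf Q$-divisor $G$ on the base. It is trivial on a horizontal component of $B$, so taking norms gives $2G\sim0$. In both cases $I=1$. Q.E.D.

*Proof of Proposition* (5.1). Suppose first that $X$ is normal. Let $V$ be the minimal resolution of the cover of degree $I$. It carries a $2$-form $\Omega$ with divisor $-E$, where $E\ne0$ is reduced and nodal. The Galois group acts faithfully on $k\Omega$.

Each connected component of $E$ is an elliptic curve or a cycle of rational curves, possibly of length one. As $V$ is ruled and $E$ has a horizontal component, $h^1(\mathcal O_V)\le1$. So $h^0(\mathcal O_E)\le1+h^1(K_V)\le2$. There are three cases.

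(i) $E$ is a cycle. The iterated residues of $\Omega$ at the nodes agree up to sign. So $I\le2$, and a nontrivial element of the group fixes no branch at a node.

(ii) $E$ is an elliptic curve. The group acts faithfully on $\operatorname{Res}\Omega$, so $I\mid12$.

(iii) $E$ consists of two sections of a ruling over an elliptic curve. A subgroup of index at most $2$ preserves both, so $I\mid24$. The ruling identifies the two sections equivariantly for this subgroup, and identifies the two residues up to sign.

Now let $X$ be nonnormal. On each component $X_i$ of the normalization, $24$ times the pullback of $K_X+\Delta$ has a generating section $s_i$. For a normalized conductor curve $D$ of $X_i$, the residue of $s_i$ generates $24(K_D+\operatorname{Diff})$. The gluing involution preserves the different, and the $s_i$ descend to $X$ if it matches their residues [Kl, 5.8, 5.12].

The pair $(D,\operatorname{Diff})$ is klt exactly in cases (ii) and (iii). Since $X$ is connected in codimension one, either all the $X_i$ are in case (i) or none is.

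If all are, scale each $s_i$ so that its iterated residues equal $1$. The residues along the conductor then match.

If none is, all the pairs $(D,\operatorname{Diff})$ are isomorphic, by the gluing and by (iii). Their automorphisms lift to an elliptic curve, and so act trivially on $H^0(24(K_D+\operatorname{Diff}))$. These lines are therefore canonically identified. By (iii), the residues of a single $s_i$ agree under this identification. We can thus scale the $s_i$ so that all residues agree. Q.E.D.

## §6. Conclusion

*Proof of Theorem 2.* By (5.1) it suffices to prove (1) for klt pairs. Suppose $I\notin\Sigma$. If $I\equiv2\pmod4$, then $I/2\notin\Sigma$, and we pass to the double cover. Now (3.1) and (4.1)(1) give a contradiction.

For (2), take a pair from the Example. It is klt, and its log canonical divisor is numerically trivial of index $I$. For each relation $n_iw_i+w_j=I$, extract the monomial valuation at $\ell_i\cap\ell_j$ with values $n_i$ on $\ell_i$ and $1$ on $\ell_j$. Its log discrepancy is $1$.

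On the resulting surface, the only curves with nonstandard coefficient are the $\ell_i$ with $w_i\nmid I$. They satisfy $\ell_i^2\le1-n_i$ and $0\le\ell_i\cdot\ell_j\le1$ for $i\ne j$. In every row $\sum1/n_i<1$, so they have a negative definite intersection matrix by the Cauchy–Schwarz inequality.

Raise their coefficients slightly and run the minimal model program [Ta1]. It contracts exactly these curves and yields a klt Calabi–Yau pair of index $I$. Every element of $\Sigma$ is obtained from an index in the table by dividing by powers of $2$ and $3$. So (1.1) gives all of $\Sigma$. Q.E.D.

*Proof of Theorem 3.* Suppose $I\ge20$. By Theorem 2 and (1.1), after at most one double cover we may assume that $I$ is in the list of (4.1)(2). This is impossible. The pair of index $38$ constructed above has boundary $\frac12\ell$. Its double cover has no boundary and has index $19$. Q.E.D.

*Proof of Corollary 4.* For $I=1$ this is [Ka, Proposition 3.3]. Let $I>1$, so that $H^2(\mathcal O_X)=0$. By Theorem 2 the canonical cover $S$ is tame, with cyclic Galois group $G$. It is an abelian surface or a K3 surface with rational double points.

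In the K3 case, take a log resolution $Y$, and let $D$ be the reduced sum of the exceptional curves and the components of $\Delta$. It suffices to show that $H^2(T_Y(-\log D))=0$ [Ka, §2.2]. The dual space $H^0(\Omega^1_Y(\log D)\otimes K_Y)$ embeds, by $\alpha\otimes\omega_0\mapsto z\alpha$, in the space of regular $1$-forms on the smooth locus of $S$.

The singularities of $S$ have rank at most $21$, so their determinants are prime to $p$. Such forms therefore extend to the minimal resolution, as in the proof of [Ka, Proposition 3.3]. They vanish there by [RS].

In the abelian case the deformations of $S$ are unobstructed. As $|G|$ is invertible, $S$ has a $G$-equivariant formal lifting. The pullback of an ample bundle on $X$ lifts, because $H^2(\mathcal O_S)^G=0$. So the lifting is projective.

The stabilizers act linearly in étale local coordinates over $W(k)$. Hence the quotient, with its branch divisor, is étale locally a constant family of toric pairs. Its relative minimal resolution is the required lifting. Q.E.D.
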